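\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\N{\mathbb{N}}
\def\kk{\Bbbk}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\bA{\mathbb{A}}
\def\bB{\mathbb{B}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\wt}{wt}

\title[Uniform presentations in positive characteristic]{Uniform presentations of configuration spaces and character varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any connected reductive group, and in all but finitely many characteristics, we bound the degrees of the generators, the relations and any fixed order of syzygies of the configuration spaces of $n$ flags, independently of $n$ and of the weights. The same holds for compactified free group character varieties. The exceptional primes cannot be removed: in characteristic $p$, the generating degree for $SL_{2p^2}$ grows at least linearly with $n$.
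\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a split connected reductive group over $\Z$. For a dominant weight $\lambda$, let $\nabla(\lambda)$ be the module of sections on the flag variety with highest weight $\lambda$. The configuration space of $n$ flags with weights $\vec{\lambda} = (\lambda_1, \ldots, \lambda_n)$ has projective coordinate ring
\begin{equation}
R_{\vec{\lambda}} = \bigoplus_{k \geq 0} \big(\nabla(k\lambda_1) \otimes \cdots \otimes \nabla(k\lambda_n)\big)^G.
\end{equation}
Manon \cite{M} constructs Newton-Okounkov polyhedra and toric degenerations for these rings over $\C$, and for the character varieties $\mathcal{X}(F_g, G)$ of free groups. One purpose of such degenerations is to find generators and relations. In particular, one wants to know whether their degrees stay bounded as $n$ or $g$ grows.

For $SL_2$ they do. Kempe showed in 1894 that the invariants of points on the line are generated in lowest degree. Howard, Millson, Snowden and Vakil bound the relations by a toric degeneration in \cite{HMSV1} and determine them in \cite{HMSV2}, where they also raise the prospect of universal degree bounds for quotients $X^n/\!/G$ and their syzygies. Manon shows that his semigroups for $\mathcal{X}(F_g, SL_2)$ are generated by graph weightings with entries at most $2$.

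In higher rank the semigroups are much more complicated. For torus quotients of flags in $\C^n$, Howard and McAllister \cite{HMc} find semigroup generators of degree exponential in $n$, and their bound for the ring itself is quadratic in $n$. Positive characteristic adds a second difficulty. For a fixed prime $p$ the weights which occur become much larger than $p$ as $n$ grows, so a uniform bound over $\C$ cannot simply be reduced modulo large primes.

By the $j$-th syzygies of a graded algebra $R$ over a field $\kk$ we mean $\Tor_j^P(R, \kk)$, where $P$ is the polynomial ring on a minimal set of generators. The case $j = 1$ gives the minimal relations.

\begin{theorem}\label{configuration}
Fix $G$ and $j \geq 1$. There are positive integers $C$ and $N$ such that the following hold for every $n$, every $\vec{\lambda}$, and every field in which $N$ is invertible:
\begin{enumerate}
\item The algebra $R_{\vec{\lambda}}$ is generated in degree at most $C$.
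\item Its relations, and its $i$-th syzygies for all $i \leq j$, have degree at most $C$.
\end{enumerate}
Moreover, $R_{\vec{\lambda}}$ is generated and presented in degree at most $C$ over $\Z[1/N]$.
\end{theorem}

Flag varieties play no special role. Let $\Omega$ be a finite set, and let $S$ be a torsion-free commutative $\N^{\Omega}$-graded $G$-algebra with $S_0 = \Z$. We assume that $S$ is generated by its components $V_{\omega}$ in the unit degrees $\omega \in \Omega$, and that these are lattices of finite rank.

\begin{theorem}\label{general}
The conclusions of Theorem \ref{configuration} hold for the algebras
\begin{equation}
R(\vec{w}) = \bigoplus_{k \geq 0} \big(S_{kw_1} \otimes \cdots \otimes S_{kw_n}\big)^G, \qquad w_1, \ldots, w_n \in \N^{\Omega},
\end{equation}
with $C$ and $N$ depending only on $G$, $S$ and $j$.
\end{theorem}

Over a field, the invariants are always taken after extending scalars. Theorem \ref{general} covers $X^n/\!/G$, with arbitrary weights, for any equivariantly embedded projective variety $X$ defined over $\Q$. If $X$ is the projective closure of a matrix embedding of $G$, with the conjugation action, then $X^g/\!/G$ compactifies $\mathcal{X}(F_g, G)$.

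Kempe's theorem holds over $\Z$. Our third theorem shows that in higher rank some primes must be inverted, both for configuration spaces and for character varieties.

\begin{theorem}\label{failure}
Let $\kk$ have characteristic $p > 0$, and let $s \geq p^2$.
\begin{enumerate}
\item For $n \geq 5$, the ring of $SL_{2s}$-invariants of $n$ points in $Gr(s, 2s)$, with all weights equal to the Pl\"ucker weight, has a minimal generator of degree at least $(n-4)/s$.
\item For $g \geq 2$, the ring $\kk[\mathcal{X}(F_g, SL_s)]$ is not generated by the functions of degree less than $g - 1$ in the entries of the first matrix.
\end{enumerate}
\end{theorem}

Thus there is no uniform bound over $\Z$ for $SL_8$. For $SL_{2s}$, the integer $N$ is divisible by every prime $p \leq \sqrt{s}$.

\subsection{Methods}

The main case is $X = \mathbb{P}(V^*)$ for a fixed $G$-module $V$. An invariant of degree $k$ then comes from $W^{\otimes k}$, where $W = V^{\otimes n}$. We show that only the part of $W$ with bounded highest weights is needed (Proposition \ref{steinitz}), after which polarization bounds the generators. For a torus this is a balancing statement of the same kind as the Steinitz lemma; compare the uniform bounds for toric ideals in \cite{SS}.

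The proof has two steps. In Section \ref{step1} we show that two factors can be exchanged for two factors of nearly equal highest weight. This uses Luna's observation on fixed points and closed orbits \cite{Luna}. In Section \ref{step2} we use Lusztig's dual canonical basis to locate two factors whose exchange lowers the weights. That step is valid in every characteristic. It is a crystal analogue of the avalanche principle of Goldstein and Schlag \cite{GS}.

For the syzygies, in Section \ref{step3}, we use Gr\"obner bases up to symmetry \cite{AH}, \cite{NR}. Bounding syzygies through a Noetherian structure which involves all $n$ at once follows Snowden \cite{Sn}. To keep invariants exact, we show that a module whose syzygies grow at most linearly has a good filtration once $p$ is large compared with the rate of growth.

\subsection{Remarks}

We do not compute $C$ or $N$, and our $N$ depends on $j$. We also do not determine the exact set of exceptional primes.

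A toric degeneration which survives reduction modulo $p$ bounds the generators in characteristic $p$ by those of its semigroup. Theorem \ref{failure} therefore shows that, for $SL_8$, no family of toric degenerations defined over $\Z$ has semigroups generated in bounded degree. This is an obstruction to extending the method used for $SL_2$.

Domokos, Kuzmin and Zubkov \cite{DKZ} show that matrix invariants need generators of unbounded total degree in small characteristic. Long multilinear traces do not affect our question, because they have degree one in each matrix. Theorem \ref{failure} requires unbounded degree in a single matrix. The commutator construction we use resembles the Engel examples of Gupta and Levin \cite{GL}.

\section{Background on representation theory}\label{background}

We refer to Jantzen's book \cite{J}. Let $T \subset G$ be a split maximal torus and let $U$ be the unipotent subgroup of the positive roots. We fix a Euclidean norm on weights which is invariant under the Weyl group. If $\gamma < \mu$ are dominant weights, then $|\gamma| < |\mu|$. We write $\Delta(\mu)$ for the Weyl module and $L(\mu)$ for the simple module.

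A quantity is \emph{bounded} if it has a bound which depends only on the fixed data, and not on $n$ or on the field. We put $\cO = \Z[1/N]$ and let $\kk$ be any algebraically closed field over $\cO$. We enlarge $N$ finitely many times, each time in terms of the fixed data only.

A module over $\kk$ is \emph{good} if it has a filtration with quotients of the form $\nabla(\gamma)$. For a graded module this is understood degree by degree. Let $\pi$ be a set of dominant weights which is closed downward in the dominance order. The \emph{truncation} of $M$ to $\pi$ is the largest submodule whose dominant weights lie in $\pi$. We write $M_{\leq \mu}$ and $M_{[t]}$ for the truncations to $\{\gamma \leq \mu\}$ and $\{|\gamma| \leq t\}$. We use the following known facts.

\begin{enumerate}
\item[(G1)] $M$ is good if and only if $\Ext^1_G(\Delta(\gamma), M) = 0$ for all $\gamma$, and then all higher $\Ext$ groups vanish. Hence summands, extensions, and quotients by good submodules preserve goodness. The functors $M^G$ and $M^U_{\gamma} = \mathrm{Hom}_G(\Delta(\gamma), M)$ are exact on short exact sequences of good modules \cite[II.4.13--4.17]{J}.
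\item[(G2)] Tensor products of good modules are good \cite{Mat}. In particular, a good $G^k$-module is good for the diagonal subgroup.
\item[(G3)] A truncation of a good module $M$ is good, and so is the quotient. Successive truncations give a functorial filtration with quotients $\nabla(\gamma) \otimes M^U_{\gamma}$; see \cite{D1} and \cite[II.4, II.A]{J}.
\item[(G4)] In characteristic $p$, we have $\Ext^i_G(\Delta(\gamma), L(\mu)) = 0$ whenever $i > p^{-1}\sum_{\alpha > 0} \langle \mu + \rho, \alpha^{\vee} \rangle$ \cite[II.6.20]{J}. The condition that $\Ext^i_G(\Delta(\gamma), M) = 0$ for all $\gamma$ and all $i > s$ is preserved by tensoring $M$ with a good module \cite{FP}.
\item[(G5)] For fixed $t$ and large $p$, every module whose weights have norm at most $t$ is a direct sum of simple modules of the form $\nabla(\mu)$. This follows from the linkage principle \cite[II.6]{J}.
\end{enumerate}

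A \emph{good surjection} is a surjection of good modules with good kernel. It is surjective on $G$-invariants. By (G3), a map of good modules is a good surjection if and only if it is surjective on $U$-invariants. Good surjections are preserved by truncation and by tensor products.

Let $M$ be a $G$-lattice over $\cO$ such that $M_{\kk}$ is good. Then
\begin{equation}\label{basechange}
M^G \otimes \kk = (M_{\kk})^G, \qquad M^U \otimes \kk = (M_{\kk})^U.
\end{equation}
Indeed, the invariant sublattices are saturated, and the dimensions on both sides are determined by the character of $M$.

\begin{lemma}\label{schur}
Let $E$ be a fixed $G$-lattice. For suitable $N$, all Schur modules $S_{\lambda}E_{\kk}$ are good, and all the maps $E_{\kk}^{\otimes k} \to \Sym^k E_{\kk}$ are good surjections.
\end{lemma}

\begin{proof}
By (G5) we may assume that $E_{\kk}$ is good. We also invert $(\mathrm{rank}\, E)!$. The exterior powers of $E_{\kk}$ are then summands of tensor powers, so they are good. The module $S_{\lambda}E_{\kk}$ is a quotient of a tensor product of exterior powers, with kernel filtered by modules $S_{\mu}E_{\kk}$ for $\mu < \lambda$. It is good by induction. The kernel of $E_{\kk}^{\otimes k} \to \Sym^k E_{\kk}$ is also filtered by Schur modules.
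\end{proof}

\section{Background on polarization and Gr\"obner bases}

The first proposition is a form of Weyl's polarization theorem. For $G$-invariants in large characteristic see Derksen and Makam \cite{DM}. We include a proof, since we also need $U$-invariants.

\begin{proposition}\label{polarization}
Let $E$ be a fixed $G$-lattice, and let $H$ be $G$ or $U$. For suitable $N$, the algebras $\Sym(E_{\kk}^{\oplus n})^H$ are generated in bounded degree.
\end{proposition}

\begin{proof}
The algebra $B = \bigoplus_{\lambda} (S_{\lambda}E)^H$, with the Cartan product, is finitely generated over $\Z$ by \cite{FvdK}. Suppose it is generated in degrees $|\lambda| \leq \beta$. By Lemma \ref{schur} and (\ref{basechange}), the same holds for the corresponding algebra over $\kk$.

The Cauchy filtration of $\Sym(E_{\kk} \otimes \kk^n)$ has associated graded algebra $\bigoplus_{\lambda} S_{\lambda}E_{\kk} \otimes S_{\lambda}\kk^n$, with the Cartan product on both factors; see \cite{DEP} and \cite[\S 15]{Gr}. Its pieces are good, so the algebra of $H$-invariants has associated graded algebra $\bigoplus_{\lambda} B_{\lambda} \otimes S_{\lambda}\kk^n$. Cartan products of Schur modules are surjective. Hence this algebra is generated in degree at most $\beta$, and generators lift.
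\end{proof}

We refer to the $n$ summands of $E^{\oplus n}$, or the $n$ factors of $E^{\otimes n}$, as \emph{slots}.

\begin{proposition}\label{groebner}
Let $E$ be a fixed lattice. Let $J_n \subset \Sym(E_{\Q}^{\oplus n})$ be homogeneous ideals such that every increasing injection $[n] \to [n']$ carries $J_n$ into $J_{n'}$. For suitable $N$, the ideals $J_n \cap \Sym(E_{\cO}^{\oplus n})$ have monic Gr\"obner bases of bounded degree. The same is then true of their reductions to $\kk$.
\end{proposition}

\begin{proof}
By Nagel and R\"omer \cite[\S 6]{NR}, there are finitely many polynomials whose images under increasing injections give a Gr\"obner basis of every $J_n$. Make them monic and invert their denominators. Division by these polynomials preserves $\cO$-coefficients.
\end{proof}

\section{Balancing two factors}\label{step1}

In this section and the next two we fix a $G$-lattice $V$ and put
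\begin{equation}
A_k = (\Sym^k V)^{\otimes n}, \qquad W = A_1, \qquad R = \bigoplus_{k \geq 0} A_k^G.
\end{equation}
Scalars are in $\kk$ unless we say otherwise. By Lemma \ref{schur}, multiplication $m: W^{\otimes k} \to A_k$ is a good surjection.

For $I \subset [n]$, an element of $(\Sym^2 V)^{\otimes I}$ is \emph{balanced} if it is the image of an element of $(V^{\otimes I})^U_{\mu} \otimes (V^{\otimes I})^U_{\mu}$ for some $\mu$. Products of balanced elements on disjoint sets of slots are balanced.

\begin{lemma}\label{finite}
For suitable $N$ there is a constant $d$ with the following property. For every $n$, the space $A_2^U$ is spanned by products $u \otimes f$, where $u$ is balanced on a set $I$, the element $f$ is a $U$-invariant weight vector on $I^c$, and $|I^c| \leq d$.
\end{lemma}

\begin{proof}
We first work over $\C$. Let $q = \dim \Sym^2 V$, let $\tilde{Y} = (V^* \otimes V^*)^{\oplus q}$, and let $Y \subset \tilde{Y}$ consist of the tuples of symmetric tensors. Let $\mathfrak{a} \subset \C[Y]^U$ be the ideal generated by the restrictions of the positive degree elements of the spaces $\C[\tilde{Y}]^{U \times U}_{(\mu, \mu)}$. We claim that $\mathfrak{a}$ has finite codimension.

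Put $Z = \mathrm{Spec}\, \C[G/U]$, so that $\C[Y]^U = \C[Y \times Z]^G$. Let $H = G \times G \times T$ act on $\tilde{Y} \times Z \times Z$, where $t \in T$ acts on the right of $Z \times Z$ by $(t, t^{-1})$. The ring of $H$-invariants is $\bigoplus_{\mu} \C[\tilde{Y}]^{U \times U}_{(\mu, \mu)}$. Let $\sigma$ transpose the tensors and exchange the two copies of $Z$. Its fixed locus is $Y \times Z$. It acts on $H$ by $(g, g', t) \mapsto (g', g, t^{-1})$, and the fixed Lie algebra is that of the diagonal $G$. Embed $Z$ as a closed subvariety of a $G \times T$-module, and choose a Hermitian norm invariant under $\sigma$ and a maximal compact subgroup of $H$.

Every point of $\mathrm{Spec}\, \C[Y]^U$ other than the vertex is represented by a vector $v = (y, z, z)$ with $y \neq 0$ which has minimal norm in its $G$-orbit. The function $h \mapsto |hv|^2$ on $H$ is $\sigma$-invariant. Its differential at the identity therefore vanishes on the $(-1)$-eigenspace of $\sigma$, and it vanishes on the $(+1)$-eigenspace by minimality. By Kempf and Ness \cite{KN}, the orbit $Hv$ is closed. It misses $0 \times Z \times Z$, so some $H$-invariant of positive degree in $\tilde{Y}$ is nonzero at $v$. This proves the claim.

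Choose $d$ so that $\C[Y]^U/\mathfrak{a}$ vanishes in degrees above $d$. This quotient is the value at $\C^q$ of a polynomial functor, and by Cauchy's formula its constituents have at most $q$ rows. So the functor itself vanishes in degrees above $d$. Taking multilinear parts gives the following statement over $\C$, and hence over $\Q$:
\begin{quote}
$(*)$ \ If $n > d$, then $A_2^U$ is spanned by products of a balanced element on a nonempty set of slots with a $U$-invariant on the other slots.
\end{quote}

Let $\beta$ be the bound of Proposition \ref{polarization} for $E = \Sym^2 V$ and $H = U$. After enlarging $N$, statement $(*)$ holds over $\kk$ for the finitely many $n$ with $d < n \leq d + \beta$. For any $n > d$, the space $A_2^U$ is spanned by products of $U$-invariants on blocks of at most $\beta$ slots. Some union of these blocks has size in $(d, d + \beta]$, so $(*)$ holds over $\kk$ for all $n > d$. The lemma follows by induction on $n$.
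\end{proof}

\begin{proposition}\label{exchange}
There is a constant $c$ such that, for every $\tau \geq 0$ and $t = \tau/2 + c$, multiplication
\begin{equation}
(W_{[t]} \otimes W_{[t]})_{[\tau]} \to (A_2)_{[\tau]}
\end{equation}
is a good surjection. The outer truncations are taken for the diagonal action.
\end{proposition}

\begin{proof}
Both modules are good, so it suffices to lift a product $u \otimes f$ as in Lemma \ref{finite} whose weight $\gamma$ satisfies $|\gamma| \leq \tau$. Let $\kappa$ bound the norms of the weights of $V$. We invert $2$, so that $V \otimes V \to \Sym^2 V$ splits and $f$ lifts to a $U$-invariant. The element $u$ lifts to a $U \times U$-invariant of some weight $(\mu, \mu)$, and $|\gamma - 2\mu| \leq 2d\kappa$.

A $U$-invariant of weight $\mu$ generates a module whose weights have norm at most $|\mu|$. Hence the product of the two lifts lies in $W_{[t]} \otimes W_{[t]}$ as soon as $t \geq |\mu| + d\kappa$. It is a $U$-invariant of weight $\gamma$, so it lies in the outer truncation. Thus $c = 2d\kappa$ works.
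\end{proof}

\section{Generators from the dual canonical basis}\label{step2}

\begin{definition}
A dominant weight $\gamma$ is short for the pair $(\mu, \nu)$ if
\begin{equation}\label{short}
2\left(|\gamma|/2 + c\right)^2 < |\mu|^2 + |\nu|^2.
\end{equation}
\end{definition}

For such $\gamma$, Proposition \ref{exchange} lowers the sum of the squared norms. We write $(\nabla(\mu) \otimes \nabla(\nu))_{sh}$ for the truncation to the short weights.

\begin{lemma}\label{ear}
There is a constant $L_0$ with the following property. Let $\mu_1, \ldots, \mu_k$ be any number of dominant weights, with $\max |\mu_i| > L_0$. Then $(\bigotimes_i \nabla(\mu_i))^G$ is the sum, over all pairs $i < l$, of the subspaces
\begin{equation}\label{earspace}
\Big( (\nabla(\mu_i) \otimes \nabla(\mu_l))_{sh} \otimes \bigotimes_{h \neq i, l} \nabla(\mu_h) \Big)^G.
\end{equation}
\end{lemma}

\begin{proof}
Passing to dual weights preserves norms and dominance. We may therefore prove the statement for the dual of $M = \bigotimes_i \Delta(\mu_i)$. Put $L = \max |\mu_i|$. We assume that there is a nonzero invariant. We also assume that no $\mu_i + \mu_l$ is short, since otherwise one of the subspaces is everything.

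\emph{The weights are close together.} The parallelogram law and the failure of (\ref{short}) give
$$|\mu_i - \mu_l|^2 \leq (|\mu_i + \mu_l| + 2c)^2 - |\mu_i + \mu_l|^2 \leq 8cL + 4c^2.$$
The central components of the $\mu_i$ sum to zero, so each has norm $O(\sqrt{L})$. If $G$ is a torus, this already bounds $L$. Otherwise, for large $L$ there is a simple root $\alpha$ with
$$\langle \mu_i, \alpha^{\vee} \rangle \geq \epsilon L \quad \text{for all } i,$$
where $\epsilon > 0$ depends only on $G$.

For $\gamma \leq \mu$, we call the coefficient of $\alpha$ in $\mu - \gamma$ the \emph{depth} of $\gamma$ below $\mu$. Suppose that $\gamma \leq \mu_i + \mu_l$ is dominant and not short. Then $|\gamma| \geq |\mu_i + \mu_l| - 2c$, so
$$(\mu_i + \mu_l - \gamma, \ \mu_i + \mu_l + \gamma) = |\mu_i + \mu_l|^2 - |\gamma|^2 \leq 8cL.$$
The left side is at least $\epsilon L |\alpha|^2$ times the depth of $\gamma$. So this depth is at most an integer $e$ which does not depend on $L$. We take $L_0$ so large that $\epsilon L_0 > 3e$.

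\emph{A claim about crystals.} Let $B(\mu)$ be the crystal of highest weight $\mu$. The depth of an element is the depth of its weight below $\mu$. If $x \in B(\mu_i)$ has depth at most $e$, then
\begin{equation}\label{phi}
\varphi_{\alpha}(x) \geq \langle \wt x, \alpha^{\vee} \rangle \geq \epsilon L - 2e > e.
\end{equation}
We order tensor products so that $\tilde{e}_{\alpha}$ acts on the second factor of $x \otimes y$ exactly when $\varepsilon_{\alpha}(y) > \varphi_{\alpha}(x)$. Let $b = b_1 \otimes \cdots \otimes b_k$ be a highest element of weight zero. We claim that some $b_i \otimes b_{i+1}$ lies in a component whose highest weight is short.

Suppose not. We show by induction that every $b_i$ has depth at most $e$. The element $b_1$ is highest, so it has depth zero. Assume the statement for $b_i$, and raise $b_i \otimes b_{i+1}$ to the highest element of its component. The first factor satisfies (\ref{phi}) throughout. At the end the first factor is highest, so the second has depth at most $e$.

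If $\tilde{e}_{\alpha}$ ever acts on the second factor $y$, then $\varepsilon_{\alpha}(y) \geq e + 2$, and $\tilde{e}_{\alpha}y$ still has depth at least $e + 1$. This is impossible at the last such step. So the depth of the second factor never changes, and $b_{i+1}$ has depth at most $e$. Now (\ref{phi}) gives $\langle \wt b, \alpha^{\vee} \rangle > 0$, a contradiction. This proves the claim.

\emph{From crystals to invariants.} We use Lusztig's theory of based modules \cite[27.1--27.3]{Lu}, specialized at $q = 1$. It gives a $\Z$-basis of $M$ indexed by $B(\mu_1) \otimes \cdots \otimes B(\mu_k)$, with the following two properties.

First, the dual basis vectors $b^*$, for $b$ highest of weight zero, form a basis of the invariants of $M^*$. By (\ref{basechange}) this remains true over $\kk$.

Second, let $D_i \subset \Delta(\mu_i) \otimes \Delta(\mu_{i+1})$ be the saturated sublattice defined by the isotypic components over $\Q$ whose highest weights are not short. These weights form a set closed upward, so $D_i$ is a based submodule. The tensor product of based modules is associative and functorial. Hence the tensor product of $D_i$ with the other factors is spanned by the basis elements for which $b_i \otimes b_{i+1}$ lies in a component that is not short.

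By the claim, each invariant $b^*$ annihilates one of these submodules. All dominant weights of $D_i^{\perp}$ are short. So $b^*$ lies in the subspace (\ref{earspace}) with $l = i + 1$.
\end{proof}

\begin{proposition}\label{steinitz}
For all $n$ and $k$, multiplication maps $(W_{[L_0]}^{\otimes k})^G$ onto $R_k$.
\end{proposition}

\begin{proof}
Put $W(\vec{\mu}) = W_{\leq \mu_1} \otimes \cdots \otimes W_{\leq \mu_k}$. Let $F$ be any truncation of $W^{\otimes k}$ for the group $G^k$, and let $\vec{\mu}$ run over the highest weights in its good filtration. The map $\bigoplus W(\vec{\mu}) \to F$ is surjective on $U^k$-invariants. It is therefore a good surjection for $G^k$, and hence for the diagonal $G$. So $F^G$ is spanned by the spaces $W(\vec{\mu})^G$. In particular $R_k$ is spanned by the spaces $m(W(\vec{\mu})^G)$.

Suppose that $\max |\mu_i| > L_0$. We show that $m(W(\vec{\mu})^G)$ lies in a sum of such spaces with smaller $\sum |\mu_i|^2$. The proposition then follows by induction.

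There is a good surjection
$$W(\vec{\mu}) \to \bigotimes_i \big(\nabla(\mu_i) \otimes W^U_{\mu_i}\big).$$
Its kernel is the truncation to the weights strictly below $\vec{\mu}$, so the first paragraph handles the invariants of the kernel. Apply Lemma \ref{ear} to the quotient. Since truncations and tensor products preserve good surjections, each resulting term lifts to a space
$$\big((W_{\leq \mu_i} \otimes W_{\leq \mu_l})_{[\tau]} \otimes Y\big)^G, \qquad Y = \bigotimes_{h \neq i, l} W_{\leq \mu_h}.$$
Here $\tau$ is the largest norm of a short weight for $(\mu_i, \mu_l)$.

Multiplying the two chosen factors sends this space into $((A_2)_{[\tau]} \otimes Y)^G$. By Proposition \ref{exchange}, the latter lies in the image of $(W_{[t]} \otimes W_{[t]} \otimes Y)^G$, where $t = \tau/2 + c$. By (\ref{short}) we have $2t^2 < |\mu_i|^2 + |\mu_l|^2$. One more application of the first paragraph finishes the proof.
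\end{proof}

\begin{theorem}\label{generators}
For suitable $N$, the algebra $R$ is generated in bounded degree, both over $\kk$ and over $\cO$.
\end{theorem}

\begin{proof}
Let $E = \bigoplus_{|\mu| \leq L_0} \nabla(\mu)$. The constant $L_0$ does not depend on the characteristic. So by (G5) we may assume that $W_{[L_0]}$ is a direct summand of a sum of copies of $E$. Proposition \ref{polarization} shows that $\Sym(W_{[L_0]})^G$ is generated in bounded degree, and Proposition \ref{steinitz} shows that it maps onto $R$. The statement over $\cO$ follows from (\ref{basechange}), because a finitely generated $\cO$-module which vanishes modulo every prime is zero.
\end{proof}

\section{Relations and syzygies}\label{step3}

\subsection{Modules of bounded slope}

Let $H$ be a split connected reductive group, let $E$ be a fixed $H$-lattice, and put $\bB = \Sym(E_{\kk}^{\oplus n})$. We grade $\bB$ by the slots, and also by the summands of $E$ when a decomposition is given. Modules are finitely generated, $H$-equivariant, and graded in nonnegative multidegrees.

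\begin{definition}
A $\bB$-module $M$ has slope at most $\ell$ if, for every $s \geq 0$, the module $\Tor^{\bB}_s(M, \kk)$ lies in total degrees at most $\ell(s+1)$ and has weights of norm at most $\ell(s+1)$.
\end{definition}

Suppose that an $H$-stable multigraded ideal $J$ has a Gr\"obner basis of bounded degree. Then $J$ and $\bB/J$ have bounded slope. Indeed, the Taylor resolution of the initial ideal bounds the degrees, and the weights in degree $i$ are weights of $E^{\otimes i}$.

\begin{lemma}\label{slope}
Fix $H$, $E$ and $\ell$. For suitable $N$, every module $M$ of slope at most $\ell$ is good. Moreover there is a good surjection of $\bB$-modules $\Tor_0^{\bB}(M, \kk) \otimes \bB \to M$ whose kernel has slope at most $2\ell$.
\end{lemma}

\begin{proof}
The two-sided Koszul complex $\bB \otimes \bigwedge^{\bullet}(E_{\kk}^{\oplus n}) \otimes M$ resolves $M$. Filter it by the degree of the first factor. This filtration is finite in each total degree, and the associated graded complex has homology $\bB \otimes \Tor_s^{\bB}(M, \kk)$. To prove that $\Ext^1_H(\Delta(\gamma), M) = 0$, it therefore suffices to show that
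\begin{equation}\label{vanish}
\Ext_H^{s+1}\big(\Delta(\gamma), \bB \otimes \Tor_s^{\bB}(M, \kk)\big) = 0 \quad \text{for all } s \geq 0.
\end{equation}
This is clear in characteristic zero. In characteristic $p$, let $L(\mu)$ be a composition factor of $\Tor_s^{\bB}(M, \kk)$. Then $\sum_{\alpha > 0} \langle \mu + \rho, \alpha^{\vee} \rangle \leq \ell'(s+1)$, where $\ell'$ depends only on $H$ and $\ell$. Since $\bB$ is good, (G4) gives (\ref{vanish}) for all $s$ at once when $p > \ell'$.

The part of $M$ in degrees at most $\ell$ has bounded weights, so we may assume that it is semisimple. Then the minimal generators lift equivariantly. The kernel $M'$ of the resulting surjection satisfies $\Tor_s(M', \kk) = \Tor_{s+1}(M, \kk)$. It has slope at most $2\ell$, and so it is good after enlarging $N$.
\end{proof}

\subsection{Modules of covariants}

Let $\bA = \Sym(V^{\oplus n})$, graded by $\N^n$, and let $\one = (1, \ldots, 1)$. For an $\bA$-module $M$ we put
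\begin{equation}
\Gamma(M) = \bigoplus_{k \geq 0} (M_{k\one})^G.
\end{equation}
This is a module over $\Gamma(\bA) = R$. For $\mathbf{d} \in \N^n$ we write $|\mathbf{d}| = \sum d_i$ and
$$\cN(\mu, \mathbf{d}) = \Gamma\big(\nabla(\mu) \otimes \bA(-\mathbf{d})\big).$$
These modules are defined over $\cO$, and they commute with base change by (\ref{basechange}).

\begin{lemma}\label{covariants}
If $|\mu|$ and $|\mathbf{d}|$ are bounded, then for suitable $N$ the $R$-module $\cN(\mu, \mathbf{d})$ is generated in bounded degree.
\end{lemma}

\begin{proof}
Let $R^+$ be the algebra of Theorem \ref{generators} for $V^+ = V \oplus \nabla(\mu) \oplus \Z h$, with $h$ invariant, on the slots $0, 1, \ldots, n$. Only finitely many $V^+$ occur, so $R^+$ is generated in degree at most some constant $C^+$.

We give $R^+$ an auxiliary multigrading. In slot $0$ it records the degrees in $V$ and $\nabla(\mu)$. In every other slot it records the degrees in $h$ and $\nabla(\mu)$. The component of auxiliary degree zero is $R$. In positive degrees, $\cN(\mu, \mathbf{d})$ is the component with degree one in $\nabla(\mu)$ in slot $0$, degree $d_i$ in $h$ in slot $i$, and all other auxiliary degrees zero. A product of homogeneous generators in this component has at most $|\mathbf{d}| + 1$ factors outside $R$. So $\cN(\mu, \mathbf{d})$ is generated in degree at most $(|\mathbf{d}| + 1)C^+$.
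\end{proof}

Let $C_0$ be the bound in Theorem \ref{generators}, and put $a = C_0!$. A product of generators of degree at least $aC_0$ contains $a/i$ factors of some one degree $i$. Hence
\begin{equation}\label{artin}
(R/R_aR)_k = 0 \quad \text{for } k \geq aC_0.
\end{equation}
We write $H_j(R_a; -)$ for the homology of the Koszul complex $\bigwedge^{\bullet} R_a \otimes -$.

\begin{proposition}\label{koszulfree}
Fix $j$. If $|\mu|$ and $|\mathbf{d}|$ are bounded, then for suitable $N$ the module $H_j(R_a; \cN(\mu, \mathbf{d}))$ vanishes above a bounded degree.
\end{proposition}

\begin{proof}
We prove this over $\cO$. The statements over $\cO$ for $j$ and $j - 1$ give the statement over $\kk$ by universal coefficients. Koszul homology is killed by $R_a$. By (\ref{artin}), it suffices to show that the $R$-module of $j$-cycles is generated in bounded degree. For $j = 0$ this is Lemma \ref{covariants}.

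Let $j \geq 1$ and invert $j!$. Let $\mathcal{Z} \subset R_a^{\otimes j} \otimes \cN(\mu, \mathbf{d})$ be the common kernel of the $j$ maps which multiply one factor $R_a$ into the module. The $j$-cycles form the alternating part of $\mathcal{Z}$, which is a direct summand. So it is enough to bound the generators of $\mathcal{Z}$.

Let $G^j$ act factor by factor on $E = (\Sym^a V)^{\otimes j}$. Let $H = G^j \times G$ act on $\bB = \Sym((E \oplus V)^{\oplus n})$, with the last factor acting on $V$. For $I \subset [n]$, the part of $\bB$ which is multilinear in the $E$-slots of $I$ and free of the other $E$-slots is $E^{\otimes I} \otimes \bA$. Its $G^j$-invariants are
$$R_a(I)^{\otimes j} \otimes \bA, \qquad R_a(I) = \big((\Sym^a V)^{\otimes I}\big)^G \subset \bA.$$
Over $\Q$, let $Z(I)$ be the common kernel on this space of the $j$ maps which multiply one factor into $\bA$. Let $J_n \subset \bB_{\Q}$ be the ideal generated by all the $Z(I)$. It is multigraded and $H$-stable. The $G^j$-invariants in its part of $E$-degree $\one$ are
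\begin{equation}\label{recover}
\sum_{I} Z(I) \cdot R_a(I^c)^{\otimes j} = Z([n]).
\end{equation}
Here we use the Reynolds operator, and the fact that each of the $j$ maps is multiplicative on disjoint sets of $E$-slots.

Put $J = J_n \cap \bB_{\cO}$. By (\ref{recover}), the module $\mathcal{Z}$ consists of the $H$-invariants of $\nabla(\mu) \otimes J$ in $E$-degree $\one$ and $V$-degrees $k\one - \mathbf{d}$. This holds over $\cO$ because both lattices are saturated.

The ideals $J_n$ satisfy the hypothesis of Proposition \ref{groebner}, so $J_{\kk}$ has bounded slope. By Lemma \ref{slope} it is good, and hence $\mathcal{Z} \otimes \kk$ has the same description in terms of $J_{\kk}$. The lemma and (G5) also give a good surjection onto $J_{\kk}$ from a direct sum of modules
$$(Y' \boxtimes Y'') \otimes \bB(-\mathbf{e}, -\mathbf{d}').$$
Here $Y'$ and $Y''$ are simple modules for $G^j$ and $G$, and the weights and total shifts are bounded.

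Now tensor with $\nabla(\mu)$, take the indicated degrees, and take $H$-invariants. The factor $Y'$ and the $E$-variables contribute only a multiplicity space. So $\mathcal{Z} \otimes \kk$ is a quotient of a direct sum of modules $\cN(\mu', \mathbf{d} + \mathbf{d}')$, with $|\mu'|$ and $|\mathbf{d}'|$ bounded. By Lemma \ref{covariants} it is generated in bounded degree. As this holds for every $\kk$, it holds for $\mathcal{Z}$ over $\cO$.
\end{proof}

\begin{proposition}\label{koszul}
Fix $j$ and $\ell$. For suitable $N$, the modules $H_j(R_a; \Gamma(M))$ vanish above a bounded degree, for all $\bA_{\kk}$-modules $M$ of slope at most $\ell$.
\end{proposition}

\begin{proof}
Lemma \ref{slope} gives an exact sequence $0 \to M' \to F \to M \to 0$ of good modules, which stays exact under $\Gamma$. The module $\Gamma(F)$ is a direct sum of modules covered by Proposition \ref{koszulfree}, and $M'$ has slope at most $2\ell$. We conclude by induction on $j$, using the exact sequence
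$$H_j(R_a; \Gamma(F)) \to H_j(R_a; \Gamma(M)) \to H_{j-1}(R_a; \Gamma(M')).$$
\end{proof}

\section{Proof of Theorems \ref{configuration} and \ref{general}}

Let $S$ be as in Theorem \ref{general}, and put $V = \bigoplus_{\omega} V_{\omega}$. Suppose we are given a set of slots, each with a label $\omega_i \in \Omega$. The algebra
\begin{equation}\label{group}
\bigoplus_{(k_i)} S_{\sum k_i \omega_i}
\end{equation}
is a multigraded quotient of the polynomial ring with one copy of $V$ in each slot. In slot $i$ the map is the projection $V \to V_{\omega_i}$.

The defining ideal has a Gr\"obner basis of bounded degree over $\kk$. If all labels occur equally often, this follows from Proposition \ref{groebner} with $E = V^{\oplus \Omega}$, since $S$ is torsion-free. The general case is obtained by keeping only the multidegrees supported on some of the slots.

Given $\vec{w}$, choose for each $w_i$ a set of slots whose labels sum to $w_i$. Let $M$ be the tensor product of the $n$ algebras (\ref{group}), and form $\bA$ and $R$ using all of these slots. Then $M = \bA/J$ and $\Gamma(M) = R(\vec{w})$. The $n$ Gr\"obner bases involve disjoint variables, so their union is a Gr\"obner basis of $J$. Thus $J$ and $M$ have bounded slope, and they are good by Lemma \ref{slope}. It follows that $R \to R(\vec{w})$ is surjective, and Theorem \ref{generators} bounds the generators.

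Let $P = \Sym(R_1 \oplus \cdots \oplus R_a)$, which maps onto $R(\vec{w})$. We view its Koszul complex as a double complex and take homology first in the variables $R_a$. This shows that $\Tor^P_j(R(\vec{w}), \kk)$ has a filtration by subquotients of
$$\textstyle\bigwedge^{j-i}(R_1 \oplus \cdots \oplus R_{a-1}) \otimes H_i(R_a; R(\vec{w})), \qquad 0 \leq i \leq j.$$
These lie in bounded degrees by Proposition \ref{koszul}. The $\Tor$ groups for a minimal set of generators are direct summands of those for $P$. This bounds the syzygies over $\kk$, and hence over any field in which $N$ is invertible.

Since $M_{\kk}$ is good, the $\cO$-form of $R(\vec{w})$ commutes with base change. It is free over $\cO$, so the kernel of $P \to R(\vec{w})$ commutes with base change as well. The bounds on generators and relations over the residue fields therefore hold over $\cO$. This proves Theorem \ref{general}.

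For Theorem \ref{configuration}, let $\Omega$ be a finite set of generators of the monoid of dominant weights, and take
$$S = \bigoplus_{\mathbf{k} \in \N^{\Omega}} \nabla\Big(\sum_{\omega} k_{\omega}\omega\Big).$$
The products $\nabla(\lambda) \otimes \nabla(\mu) \to \nabla(\lambda + \mu)$ are surjective in every characteristic \cite[II.14.20]{J}, and hence over $\Z$. So Theorem \ref{general} applies to $S$. \qed

\section{Examples}\label{examples}

We now prove Theorem \ref{failure}. Let $\kk$ be algebraically closed of characteristic $p$, and let $s \geq p^2$.

\subsection{Matrices}

Fix $r \geq 0$, and let
$$K = \kk[\tau, z_1, \ldots, z_r]/(z_1^p, \ldots, z_r^p).$$
On the free $K$-module $K[t]/(t^p)$, the operators $y = \partial/\partial t$ and $x_i = z_i t$ satisfy $[y, x_i] = z_i$. We take the direct sum of $p$ copies of these operators and add a zero block. This gives $s \times s$ matrices, which we again call $y$ and $x_i$. Let $w$ be the matrix unit which sends $1$ to $t$ in the first copy. Then $\mathrm{tr}(w) = 0$ and $\mathrm{tr}(wy) = 1$.

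\begin{lemma}\label{derivation}
Let $f$ be a conjugation invariant polynomial in $r + 2$ matrices. Over $K[\epsilon]/(\epsilon^2)$ we have
\begin{equation}
f(\tau y, x_1, \ldots, x_r, \epsilon w) = f(0) + \epsilon\, \delta(f)
\end{equation}
for some $\delta(f) \in K$. The map $\delta$ has the following properties:
\begin{enumerate}
\item $\delta(ff') = f(0)\delta(f') + f'(0)\delta(f)$.
\item The $\tau$-degree of $\delta(f)$ is at most the degree of $f$ in the first matrix.
\item For $F(Y, X_1, \ldots, X_r, Z) = \mathrm{tr}(ZY[Y, X_1] \cdots [Y, X_r])$, we have $\delta(F) = \tau^{r+1} z_1 \cdots z_r \neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a nonempty word in $\tau y, x_1, \ldots, x_r$. Modulo $(z_1, \ldots, z_r)$ it is nilpotent. So on one copy of $K[t]/(t^p)$, the nonleading coefficients of its characteristic polynomial lie in $(z_1, \ldots, z_r)$. Passing to $p$ copies raises this polynomial to the $p$-th power, which kills those coefficients.

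By Donkin's theorem \cite{D2}, matrix invariants are generated by the coefficients of the characteristic polynomials of words. Hence $f(\tau y, x_1, \ldots, x_r, 0) = f(0)$. This gives the displayed formula, and (1) and (2) follow from it. Part (3) follows from $[y, x_i] = z_i$ on the $p$ copies.
\end{proof}

By (1), the values of $\delta$ on a subalgebra are $\kk$-linear combinations of its values on any set of generators.

\subsection{Configurations in a Grassmannian}

Let $R$ be the ring in Theorem \ref{failure}(1), and put $r = n - 5$. We represent planes $P_1, \ldots, P_n$ by $s \times 2s$ matrices. Choose distinct scalars $c_4, \ldots, c_n \notin \{0, 1\}$, and restrict to the configurations
$$P_1 = (1 \,|\, 0), \quad P_2 = (0 \,|\, 1), \quad P_3 = (1 \,|\, 1), \quad P_i = (1 \,|\, c_i + M_i) \ \ (i \geq 4).$$
This gives a homomorphism $f \mapsto \bar{f}$ from $R$ to the conjugation invariants of the $r + 2$ matrices $M_4, \ldots, M_n$. If $f \in R_k$, then $\bar{f}$ has degree at most $ks$ in $M_4$. So if $R$ is generated in degree at most $C$, then every $\delta(\bar{f})$ has $\tau$-degree at most $Cs$.

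Let $D \in R_{n-1}$ be the product, over all pairs $i < l$, of the determinants formed from $P_i$ and $P_l$. Then $\bar{D}(0) \neq 0$. Where $D \neq 0$, each $P_i$ with $i \geq 3$ is the graph of an isomorphism $g_i: P_1 \to P_2$. Thus
$$F(g_3^{-1}g_4 - c_4, \ \ldots, \ g_3^{-1}g_n - c_n)$$
is an invariant regular function on this locus. It equals $f/D^e$ for some $e$ and some $f \in R$, and then $\bar{f} = \bar{D}^e F$. Since $F(0) = 0$, we obtain
$$\delta(\bar{f}) = \bar{D}(0)^e \, \tau^{n-4} z_1 \cdots z_r.$$
Hence $Cs \geq n - 4$. This proves Theorem \ref{failure}(1).

\subsection{Character varieties}

Put $r = g - 2$. The ideal of $SL_s^g$ in the space of $g$ matrices is generated by a regular sequence of invariants. The polynomial ring is a good module \cite{D2}, so the Koszul resolution shows that this ideal is good. Therefore every function on $\mathcal{X}(F_g, SL_s)$ is the restriction of a matrix invariant.

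The matrices
$$1 + \tau y, \quad 1 + x_1, \quad \ldots, \quad 1 + x_r, \quad 1 + \epsilon w$$
have determinant one, by the proof of Lemma \ref{derivation} and the equality $\mathrm{tr}(w) = 0$. Evaluating at them and taking the coefficient of $\epsilon$ defines a $K$-valued derivation of $\kk[\mathcal{X}(F_g, SL_s)]$ at the trivial representation. On functions of degree less than $g - 1$ in the first matrix, its values have $\tau$-degree less than $g - 1$. The same then holds on the subalgebra they generate. But on $F(M_1 - 1, \ldots, M_g - 1)$ it takes the value $\tau^{g-1} z_1 \cdots z_r$. This proves Theorem \ref{failure}(2). \qed

\end{document}
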